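\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\HS}{\mathfrak H}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title[Curve counting with concurrent tangents]{Curve counting with concurrent tangents:\\ Hurwitz--Severi numbers {\it \&} Maroni loci}
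\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count plane curves of degree $\ell+4$ and any genus which have an $\ell$-fold point and touch a maximal number of given lines through that point. This solves the open ``unbendable'' case of the Hurwitz--Severi problem of Burman and Shapiro in covering degree four, the first degree in which that case occurs. The main step is a closed formula for the degree of every trigonal Maroni locus under the branch morphism, which we prove over a general base curve of any genus. The formula results from degenerating a single interpolation problem in two different ways. The boundary terms are indexed by dihedral covers in one limit and by plane trees in the other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Projection from a point exhibits a plane curve as a branched cover of the line, and the branch points are the tangents through the centre. When the genus is small the branch points can be prescribed freely, and counting curves with given tangents reduces to counting permutations. When the genus is larger the branch points satisfy relations, and the monodromy no longer tells us which covers are planar. The first example is the smooth quartic, whose twelve branch points satisfy one relation. Zeuthen found that $451440$ quartics touch eleven general concurrent lines, up to the projective transformations preserving each line. This was proved by Vakil \cite{Ze,V1,V2}.

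Burman and Shapiro formulated the general problem \cite{BS}. Fix $o\in\PP^2$, and let $\Wcal_{g,d,\ell}$ be the variety of irreducible plane curves of degree $d+\ell$ and geometric genus $g$, with an ordinary $\ell$-fold point at $o$ and only nodes elsewhere. The three-dimensional group $\Gamma$ of projective transformations preserving every line through $o$ acts on it, with quotient of dimension $3d+2\ell+g-4$. The triple $(g,d,\ell)$ is \textbf{unbendable} if this dimension is less than the number of branch points of the projection from $o$, that is, if $d+2\ell<g+2$. The \textbf{Hurwitz--Severi number} $\HS_{g,d,\ell}$ is then the number of $\Gamma$-orbits whose branch divisor contains $3d+2\ell+g-4$ given general points. Burman and Shapiro treat the remaining triples and leave the unbendable ones open. The only value they record is that of Zeuthen and Vakil, $\HS_{3,4,0}$.

There are no unbendable triples with $d\leq 3$ and $\Wcal_{g,d,\ell}\neq\emptyset$. For $d=4$ they are given by $2\ell+3\leq g\leq 3\ell+3$. The branch divisors then have codimension $g-2\ell-2$, which is unbounded. We calculate all of these numbers.

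\subsection{Results} The calculation rests on a refinement of the Hurwitz numbers of degree three. Let $B$ be a smooth projective curve of genus $h$. A \textbf{flagged cover of type $(a,b)$} is a connected, simply branched triple cover $\pi\colon T\to B$, together with a line subbundle of degree $-a$ in the trace-zero part of $\pi_*\OO_T$, whose quotient has degree $-b$. Such a cover has $2(a+b)$ branch points. Put
\[
\delta=2a-b,\qquad k=3a+b+1-h,
\]
and let $N_h(a,b)$ be the number of flagged covers of a general curve $B$ which are branched over $k$ given general points.

If $h=0$ and $a<b$, the subbundle exists precisely when $\pi_*\OO_T\cong\OO\oplus\OO(-a)\oplus\OO(-b)$, and it is then unique. So $N_0(a,b)$ is the degree of the pushforward of a \textbf{Maroni locus} to the space $\PP^{2(a+b)}$ of branch divisors. This cycle has codimension $b-a-1$.

For $n\geq2$ and $j\geq0$, write
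\[
m_{n,j}=5n+4j-6,\qquad \omega_{n,j}=\frac{(2n+j-4)!}{n!\,(n-2)!\,j!}\;t^{n+j-1}s^j,
\]
and define three power series in $t$ and $s$:
\begin{align*}
\mathsf F&=1+\sum_{n,j} n\,m_{n,j}\,\omega_{n,j},\\
\mathsf G&=1+2s-2ts^2-\sum_{n,j} m_{n,j}^2\,\omega_{n,j},\\
\mathsf E&=1+4s+4ts^2+\sum_{n,j} m_{n,j}^3\,\omega_{n,j}.
\end{align*}
Square brackets denote the extraction of a coefficient.

\begin{mainthm}\label{thm:A}
Suppose that $a\geq1$, $a+1-h\leq b\leq 2a$ and $a+b\geq 5h$. Then
\[
N_h(a,b)=2^{a+b}9^a\,[y^\delta]\,\frac{(1-y^3)^{2a-h}\,(5+13y+12y^2+13y^3+5y^4)^h}{(1-y)^{2b+h-1}\,(1+y)^{2a+1}}\;-\;[t^as^\delta]\,\frac{\mathsf F^{k}\,\mathsf E^h}{\mathsf G}.
\]
\end{mainthm}

The lower bound on $b$ says that $k$ does not exceed the number of branch points, and the upper bound is necessary for flagged covers to exist. The last hypothesis excludes finitely many types for each $h$, and none for $h=0$.

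\begin{mainthm}\label{thm:B}
For all $\ell\geq0$ and $2\ell+3\leq g\leq 3\ell+3$ we have
\[
\HS_{g,4,\ell}=\varepsilon_{g,\ell}\cdot N_0(\ell+2,\;g+1-\ell),
\]
where
\[
\varepsilon_{g,\ell}=\begin{cases}
2^{3\ell+2-g}\,(4^{g+1}-1)&\text{if } g<3\ell+3,\\
2^{g}\,(2^{g+1}-1)&\text{if } g=3\ell+3\text{ and $\ell$ is even},\\
2^{g}\,(2^{g+1}-1)-1&\text{if } g=3\ell+3\text{ and $\ell$ is odd}.
\end{cases}
\]
\end{mainthm}

The case $\ell=0$ reads $451440=120\cdot(5184-1422)$. The next two cases count one-nodal and smooth quintics, projected from one of their smooth points:
\[
\HS_{5,4,1}=4095\cdot531262=2175517890,\qquad \HS_{6,4,1}=8127\cdot304942=2478263634.
\]

\subsection{Context and techniques} As in the characteristic number problem, the difficulty is that a non-reduced curve satisfies every tangency condition. One response is to resolve this excess locus. For recent progress in that direction, with lines in general position, see Kretschmer \cite{Kr}. Among the numbers in Theorem~\ref{thm:A}, the $N_0(a,a+1)$ are ordinary Hurwitz numbers; the first is Clebsch's $40$, see \cite{El}. The value $N_0(2,4)=3762$ is due to Vakil \cite{V2}. The class of the Maroni divisor, which is the case $b=a+2$, was studied by Stankova-Frenkel \cite{SF}. We know of no earlier formula for these degrees in higher codimension.

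Our route avoids the excess locus. A flagged cover has a $j$-invariant $\varphi\colon B\to\PP^1$, and in general its branch points are the simple poles of $\varphi$. We first prescribe general finite values for $\varphi$ at the given points. This is a fixed-domain count of the kind computed with admissible covers by Cela--Pandharipande--Schmitt and Cela--Lian \cite{CPS,CL}. We then let the values tend to $\infty$. Some solutions converge to the covers we want, and the others break into combs. Specialising conditions into a divisor and collecting combs is the strategy of Caporaso--Harris and Gathmann \cite{CH,Ga}.

Two further steps turn this into a closed formula. First, we also let the values tend to $0$. In this limit every solution breaks, which evaluates the auxiliary count. Second, we take an alternating sum which cancels the solutions with a double pole at a given point. The teeth of the combs are Belyi maps. Over $\infty$ they are a mild extension of the extremal pairs for Davenport's bound, whose description by trees is known from work of Stothers, Zannier and Degtyarev \cite{St,Za,De}.

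Theorem~\ref{thm:B} follows by passing to the resolvent cubic, using the trigonal construction of Recillas \cite{Re}. For plane quartics this reduction, and the explanation of the factor $120$ by theta characteristics, are due to Vakil \cite{V2}.

\subsection{Future directions} We do not determine the unbendable numbers for $d\geq5$. The argument depends on the fact that four points on a line have a single modulus, so that the target of $\varphi$ is a curve. For $d=5$ one would have to count rational curves on the moduli surface of binary quintics.

\section{Triple covers and the $j$-invariant}\label{sec:j}

\subsection{Conventions} We work over $\CC$. A cover is \textbf{simply branched} if every branch point has just one ramification point above it, of index two. The hypotheses of Theorem~\ref{thm:A} are in force throughout. We have $k=5a+1-h-\delta$, and
\begin{equation}\label{eq:ineq}
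3a-2\delta>h,\qquad 6a-\delta>3h,\qquad k>2h+2.
\end{equation}
Indeed, $3a-2\delta=\frac12(a+b)+\frac32(b-a)\geq h+\frac32$. The other two follow from $6a-\delta=3a+(a+b)$ and $k=2a+(a+b)+1-h$. By the last inequality, a smooth $k$-pointed curve of genus $h$ has no nontrivial automorphisms. We fix a general one, $(B;x_1,\ldots,x_k)$.

Our dimension counts rely on the Riemann existence theorem, in the following form. Maps of bounded degree from smooth curves to a fixed $\PP^1$, with at most $\rho$ branch points outside a given finite set, depend on at most $\rho$ parameters. If the profiles over that set are fixed, and there are exactly $\rho$ further branch points, all simple, then the maps form a smooth Deligne--Mumford stack of pure dimension $\rho$.

\begin{definition}
Let $\Hcal$ be the stack of maps of degree $6a$ from smooth connected curves of genus $h$ to $\PP^1$, which have profiles
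\[
(3^{2a}),\qquad(2^{3a}),\qquad(2^\delta,1^{6a-2\delta})
\]
over $0,1,\infty$ respectively, and are simply branched elsewhere.
\end{definition}

By Riemann--Hurwitz, the number of further branch points is
\[
\dim\Hcal=2h-2+5a-\delta=3h-3+k=\dim\Mcal_{h,k}.
\]

\subsection{Flagged covers: invariants} Let $L^{-1}\subset\pi_*\OO_T$ be a flagged cover of type $(a,b)$. The inclusion is a section $z$ of $\pi^*L$ with trace zero. Write its characteristic polynomial as
\begin{equation}\label{eq:spectral}
z^3-3Iz+J,\qquad I\in H^0(B,L^2),\quad J\in H^0(B,L^3).
\end{equation}
Since $3$ is prime, $z$ generates the function field of $T$. So $T$ is the normalisation of the curve defined by \eqref{eq:spectral} in the total space of $L$. The map
\[
(1,z,z^2)\colon\OO_B\oplus L^{-1}\oplus L^{-2}\to\pi_*\OO_T
\]
has a nonzero determinant $\kappa$, with $3a-(a+b)=\delta$ zeros. Comparing discriminants gives $4I^3-J^2=\kappa^2\Delta$, where $\Delta$ is an equation of the reduced branch divisor. The \textbf{$j$-invariant} of the flagged cover is
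\[
\varphi=\frac{4I^3}{4I^3-J^2},\qquad\text{so that}\qquad \varphi-1=\frac{J^2}{4I^3-J^2}.
\]
It is not constant. If $I=0$ then the cover is cyclic, and hence not simply branched. If $J=0$ then \eqref{eq:spectral} is reducible. If $J^2/I^3$ is a nonzero constant, then $zI/J$ satisfies an equation with constant coefficients, and again \eqref{eq:spectral} is reducible.

\subsection{Flagged covers: genericity} We now replace flagged covers by their $j$-invariants.

\begin{prop}\label{prop:j}
The $j$-invariant is a bijection from the flagged covers of $B$ of type $(a,b)$ branched over $x_1,\ldots,x_k$, to the maps $\varphi\colon B\to\PP^1$ in $\Hcal$ with simple poles at $x_1,\ldots,x_k$. In particular, $N_h(a,b)$ is finite.
\end{prop}

\begin{proof}
Take a flagged cover, and suppose first that $I$ and $J$ have a common zero $x$. Then $z$ vanishes at every point of $\pi^{-1}(x)$. Since $L^{-1}$ is a subbundle, $z$ is not divisible by a local parameter at $x$. So $x$ is a branch point, and $z$ vanishes simply at the ramification point. The roots of \eqref{eq:spectral} therefore have valuations $\frac12,\frac12$ and at least $1$. It follows that
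\[
\ord_xI=1,\qquad\ord_xJ\geq2,\qquad\ord_x\kappa=1,\qquad\varphi(x)=1.
\]
In particular, whether or not common zeros exist, the zero set of $IJ\kappa\Delta$ is $\varphi^{-1}\{0,1,\infty\}$.

Consider the section $\Omega=3J\,\mathrm dI-2I\,\mathrm dJ=IJ\,\mathrm d\log(I^3/J^2)$ of $\omega_B\otimes L^5$. It has $2h-2+5a$ zeros, and outside $\varphi^{-1}\{0,1,\infty\}$ these are the critical points of $\varphi$. At a point $x\in\varphi^{-1}\{0,1,\infty\}$ there are three cases:
\begin{enumerate}
\item exactly one of $I,J$ vanishes, to order $e$; then $\ord_x\Omega=e-1$ and $\ord_x\kappa=0$;
\item neither vanishes; then $\ord_x\Omega=2\ord_x\kappa+\ord_x\Delta-1$;
\item both vanish; then $\ord_x\Omega\geq2>\ord_x\kappa$.
\end{enumerate}
In each case $\ord_x\Omega\geq\ord_x\kappa$, with equality only if $x$ is a simple zero of $IJ\kappa\Delta$. So $\varphi$ has at most $2h-2+5a-\delta=\dim\Mcal_{h,k}$ branch points outside $\{0,1,\infty\}$. If it has this many, then $IJ\kappa\Delta$ has simple zeros and $\varphi\in\Hcal$. Now the $x_i$ lie in $\varphi^{-1}\{0,1,\infty\}$ and $(B;x_1,\ldots,x_k)$ is general, so the bound must be attained. Hence $\varphi\in\Hcal$, and its simple poles are the branch points of $\pi$.

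Conversely, let $\varphi\in\Hcal$, and write $\varphi^*0=3D_0$ and $\varphi^*1=2D_1$. There is a unique triple $(L,I,J)$, up to isomorphism, which has $j$-invariant $\varphi$ and for which $I,J$ have no common zero. Indeed, the rational section $J/I$ must identify $L$ with $\OO(D_1-D_0)$, and then $I$ and $J$ are both represented by the rational function $\varphi/(4\varphi-4)$. The curve \eqref{eq:spectral} is \'etale over $B$ away from the poles of $\varphi$. It is smooth and simply branched over each simple pole. Over each double pole it has one node, with unramified branches.

This curve is irreducible. Otherwise \eqref{eq:spectral} factors as $(z-f_1)(z^2+f_1z+f_2)$, and the two factors meet over the $2a$ zeros of $2f_1^2+f_2$. This gives $\delta\geq2a$, contrary to \eqref{eq:ineq}. Its normalisation is thus a connected triple cover with $6a-2\delta=2(a+b)$ simple branch points. The section $z$ spans a subbundle, because $I$ and $J$ have no common zero. We have constructed the inverse map.
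\end{proof}

\section{Degeneration of incidence conditions}\label{sec:degeneration}

\subsection{Auxiliary counts} Fix $0\leq v\leq\delta$ and put $u=k-v$. We call $x_1,\ldots,x_u$ \textbf{incidence markings} and $x_{u+1},\ldots,x_k$ \textbf{double markings}. By \eqref{eq:ineq},
\begin{equation}\label{eq:u}
u\geq k-\delta>2a.
\end{equation}
Among the maps $\varphi\colon B\to\PP^1$ in $\Hcal$ with a double pole at every double marking, let
\begin{itemize}
\item $N^{(v)}$ be the number with a simple pole at every incidence marking;
\item $R^{(v)}$ be the number with $\varphi(x_i)=\lambda_i$ for $i\leq u$, where $\lambda_1,\ldots,\lambda_u\in\CC^*$ are general.
\end{itemize}
Both are finite, and we set them equal to zero for $v>\delta$. By Proposition~\ref{prop:j}, $N^{(0)}=N_h(a,b)$. We shall compute $R^{(v)}$ by moving all of the $\lambda_i$ to a point $p\in\{0,\infty\}$.

\subsection{Tails and combs} The \textbf{allowed} ramification indices are $3$ over $0$; $2$ over $1$; and $1$ or $2$ over $\infty$.

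\begin{definition}
A \textbf{tail over $p$} is a cover $\psi$ of $\PP^1$ by a smooth rational curve, unbranched outside $\{0,1,\infty\}$, with a distinguished point over $p$ called the \textbf{root}. All other points over $0,1,\infty$ are required to have allowed indices. We write $m(\psi)$ for the index of the root, and $\delta(\psi)$ for the number of double poles other than the root. Isomorphisms of tails preserve the root.
\end{definition}

\begin{definition}\label{def:comb}
A \textbf{comb over $p$} consists of a nonconstant rational function $w$ on $B$, called the \textbf{handle}, and for each pole of $w$ an isomorphism class of tails $\psi$ over $p$, with $m(\psi)$ equal to the order of that pole. We require that:
\begin{enumerate}
\item the zeros of $w$ have indices allowed over $p$, and over $\CC^*$ the map $w$ is simply branched, at points other than the $\lambda_i$;
\item $\sum\deg\psi=6a$, and $w$ has exactly $\delta-\sum\delta(\psi)$ double zeros;
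\item each incidence marking $x_i$ is a pole of $w$, or satisfies $w(x_i)=\lambda_i$;
\item each double marking is a pole or a double zero of $w$.
\end{enumerate}
The \textbf{weight} of the comb is the product, over the poles of $w$, of
\[
\frac{m(\psi)}{|\Aut\psi|}\cdot\begin{cases}1&\text{at an unmarked pole},\\ \deg\psi-m(\psi)&\text{at an incidence marking},\\ \delta(\psi)&\text{at a double marking}.\end{cases}
\]
Let $C_p^{(v)}$ be the sum of the weights of all combs over $p$.
\end{definition}

\subsection{The two limits} We use the stack of admissible covers \cite[\S4]{HM}, see also \cite[\S4]{ACV}. It is proper, and covers of smooth curves are dense in it. The locus where the target has $i$ nodes has codimension $i$ and is smooth when given its reduced structure. Suppose the target has a single node, with smoothing parameter $q$, and that the nodes above it have indices $m_1,\ldots,m_e$. Then the deformation space of the cover is the product of the smooth stratum with the curve $\{q=q_1^{m_1}=\cdots=q_e^{m_e}\}$. In particular, the divisor $q=0$ has multiplicity $\prod m_i$.

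\begin{prop}\label{prop:limits}
For $0\leq v\leq\delta$ we have
\[
R^{(v)}=C_0^{(v)}\qquad\text{and}\qquad R^{(v)}=C_\infty^{(v)}+\sum_{i\geq0}\binom{k-v}{i}2^iN^{(v+i)}.
\]
\end{prop}

\begin{proof}
Let $\ol\Hcal_v$ be the following stack of admissible covers, with the profiles of $\Hcal$. The target is marked by $0,1,\infty$, by the unordered simple branch points, and by $u$ further points $\lambda_i$. The source is marked by one point over each $\lambda_i$, and by $v$ distinct double poles. Stabilising the source, and forgetting the simple branch points on the target, gives a morphism
\[
\Pi\colon\ol\Hcal_v\to\ol\Mcal_{h,k}\times\ol\Mcal_{0,3+u}
\]
between proper stacks of the same dimension. Its degree is $R^{(v)}$.\smallskip

\noindent\textbf{Step 1: the fibre.} Let $D\subset\ol\Mcal_{0,3+u}$ be the divisor of curves $P\cup P'$, where $P'$ carries $p$ and all the $\lambda_i$. Identify $P$ with $\PP^1$, with the node in place of $p$. On $P'$ choose a coordinate in which $p$ is at $0$ and the node is at $\infty$.

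Consider the fibre of $\Pi$ over a general point of $\Mcal_{h,k}\times D$. A non-dominant component of $\ol\Hcal_v$ misses this fibre, since its image has codimension at least one and is not contained in the boundary. On a dominant component the fibre is finite, and it avoids the strata of codimension two. So the target of each cover in the fibre is exactly $P\cup P'$, and a local equation of $D$ pulls back to $q$. By generic smoothness on the boundary strata, $R^{(v)}$ is the sum over this fibre of
\begin{equation}\label{eq:weight}
\frac{1}{|\Aut|}\prod_{\text{nodes}}(\text{ramification index}).
\end{equation}

\noindent\textbf{Step 2: rigidity.} The source of a cover in the fibre is $B$ with rational trees attached, each containing at most one marking. Automorphisms act trivially on $B$. No simple branch point comes from a component of a tree: moving it would deform that component alone, and produce a curve in the fibre.

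Hence a component over $P'$ other than $B$ is branched at most over $p$ and the node. It is therefore a map $\zeta\mapsto\zeta^e$, where $e$ is allowed over $p$, and it contains a single node. We call it a \textbf{cap}. A cap contributes $e/e=1$ to \eqref{eq:weight}, unless it carries an incidence marking. In that case the $e$ positions of the marking are isomorphic, no automorphism survives, and the contribution is $e$.\smallskip

\noindent\textbf{Step 3: $B$ lies over $P$.} All other components are then caps, and $B\to P$ is a map $\varphi\in\Hcal$. The incidence markings lie on distinct caps, so $x_1,\ldots,x_u\in\varphi^{-1}(p)$. For $p=0$ this contradicts \eqref{eq:u}. For $p=\infty$, the double markings are double poles of $\varphi$. Each incidence marking is a simple or a double pole, contributing $1$ or $2$ respectively. These covers give the sum in the second formula.\smallskip

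\noindent\textbf{Step 4: $B$ lies over $P'$.} Let $w\colon B\to P'$ be the restriction. Each component meeting $B$ is a tail over $p$, attached by its root to a pole of $w$, and with a cap at each of its other nodes. This gives a comb, and the cover is recovered from the comb by placing the markings on the trees. An incidence marking on a tree lies on a cap, and the degrees of the caps on $\psi$ add up to $\deg\psi-m(\psi)$. A double marking on a tree has $\delta(\psi)$ possible positions, on the tail if $p=0$ and on the caps if $p=\infty$. Summing \eqref{eq:weight} over these choices gives the weight of Definition~\ref{def:comb}.
\end{proof}

An alternating sum removes the terms $N^{(v)}$ with $v>0$. Put
\[
C_p=\sum_{v=0}^{\delta}\binom kv(-2)^v\,C_p^{(v)}.
\]

\begin{cor}\label{cor:difference}
$N_h(a,b)=C_0-C_\infty$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:limits},
\[
C_0-C_\infty=\sum_{v,i}\binom kv\binom{k-v}{i}(-2)^v2^iN^{(v+i)}=\sum_e\binom ke(2-2)^eN^{(e)}=N^{(0)}.\qedhere
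\]
\end{proof}

A comb with more than $\delta$ double markings has weight zero. We may therefore compute $C_p$ by declaring each of the $k$ markings, independently, to be an incidence marking with factor $1$ or a double marking with factor $-2$.

\section{Splitting the combs}\label{sec:combs}

\noindent We classify the tails, count the handles, and then assemble the two.

\subsection{The tails} There are two kinds of tail over each of the two points.

\begin{lemma}\label{lem:tails0}
The tails over $0$ are the following:
\begin{enumerate}
\item for each $e\geq1$, one tail with $\deg\psi=m(\psi)=2e$, $\delta(\psi)=e-1$ and $|\Aut\psi|=2$;
\item one tail with $\deg\psi=6$, $m(\psi)=3$, $\delta(\psi)=3$ and $|\Aut\psi|=3$.
\end{enumerate}
Each satisfies $\frac13m(\psi)=\frac56\deg\psi-1-\delta(\psi)$.
\end{lemma}

\begin{proof}
The monodromies around $1$ and $\infty$ are involutions which generate a transitive group, and the first has no fixed point. The graph whose edges are their transpositions is therefore a path or a cycle on $2e$ vertices, for some $e$.

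For a path, the second involution has two fixed points and the product is a $2e$-cycle. The only nontrivial automorphism reverses the path. This is (1). For a cycle, the product consists of two $e$-cycles. One of them is not the root, so $e=3$. The cover is then Galois with group $S_3$, and the stabiliser of the root has order $3$. This is (2).
\end{proof}

\begin{lemma}\label{lem:tailsinf}
The tails over $\infty$ are the following:
\begin{enumerate}
\item for $n\geq2$ and $j\geq0$, tails with $n$ simple and $j$ double poles besides the root, for which
\[
\deg\psi=6(n+j-1),\qquad m(\psi)=5n+4j-6,\qquad\sum_\psi\frac1{|\Aut\psi|}=\frac{(2n+j-4)!}{n!\,(n-2)!\,j!};
\]
\item one tail with $\deg\psi=6$, $m(\psi)=2$, $\delta(\psi)=2$ and $|\Aut\psi|=2$.
\end{enumerate}
Each satisfies $m(\psi)=\frac56\deg\psi-1-\delta(\psi)$.
\end{lemma}

\begin{proof}
The graph $\psi^{-1}([0,1])$ is a connected trivalent graph on the sphere, with vertices over $0$ and midpoints of edges over $1$. A pole of order $e$ corresponds to a face with $e$ sides. So a tail is the same as such a graph with a root face, all other faces having one or two sides. Call these other faces small.

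By trivalence, a small face is bounded by a loop, or by two edges joining two distinct vertices. Moreover, two faces which meet share an edge. The face on the other side of a loop has at least three sides. If two faces with two sides share an edge, they use all the edges at both of their vertices. The graph is then the theta graph, which gives (2).

Otherwise the closures of the small faces are disjoint discs. Contracting each to a point leaves a graph with one face, that is, a plane tree. It has $n\geq2$ leaves, $j$ bivalent vertices and $n-2$ trivalent vertices. The construction is reversible and preserves automorphisms. The original graph has $n+2j+(n-2)$ vertices, which gives the degree, and $m(\psi)=\deg\psi-n-2j$.

Trivalent plane trees with $n$ leaves, one of them distinguished, are counted by a Catalan number. They have $2n-3$ edges, along which the bivalent vertices are to be distributed. Hence
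\[
n\sum_\psi\frac1{|\Aut\psi|}=\frac{(2n-4)!}{(n-2)!\,(n-1)!}\binom{2n-4+j}{j}.\qedhere
\]
\end{proof}

\subsection{The handles} Handles are counted by a formula of de Jonqui\`eres type, compare \cite[Ch.~VIII, \S5]{ACGH}. In this subsection $u$ denotes any integer with $0\leq u\leq k$.

\begin{lemma}\label{lem:handles}
Let $A^+$ and $A^-$ be effective divisors with disjoint supports, whose union is $\{x_{u+1},\ldots,x_k\}$. Let $\alpha_1,\ldots,\alpha_\nu$ and $m_1,\ldots,m_r$ be positive integers such that
\[
\deg A^++\sum\alpha_i=\deg A^-+\sum m_j,\qquad\nu>h,\qquad u=\nu+r+1-h.
\]
Consider rational functions $w$ on $B$, together with distinct unmarked points $p_1,\ldots,p_\nu,q_1,\ldots,q_r$, such that
\[
\operatorname{div}w=A^++\sum\alpha_ip_i-A^--\sum m_jq_j,\qquad w(x_i)=\lambda_i\quad(i\leq u).
\]
Over $\CC^*$ each such $w$ is simply branched, at points other than the $\lambda_i$. The number of solutions is
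\[
[\xi_1\cdots\xi_\nu\,\zeta_1\cdots\zeta_r]\;\frac{\big(\sum\alpha_i^2\xi_i+\sum m_j^2\zeta_j\big)^h}{\big(1-\sum\alpha_i\xi_i\big)\big(1-\sum m_j\zeta_j\big)}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: an intersection number.} Let $X=B^{\nu+r}$, and let $\xi_i,\zeta_j\in H^2(X)$ be the point classes of the factors. A point of $X$ determines divisors $D^+=A^++\sum\alpha_ip_i$ and $D^-=A^-+\sum m_jq_j$. Let $Z$ be the fibre over the origin of the map $X\to\Pic^0(B)$ given by $D^+-D^-$.

Fix $x_0\in B$. Let $\mathcal D^\pm\subset X\times B$ be the universal divisors, and set $\Lambda^\pm=\OO(-\mathcal D^\pm)|_{X\times x_0}$. These line bundles have Chern classes $-\sum\alpha_i\xi_i$ and $-\sum m_j\zeta_j$. The two bundles $\OO(\mathcal D^\pm)\otimes\Lambda^\pm$ are trivialised along $x_0$, so they are canonically identified over $Z$. Let $Y\to X$ be the bundle of lines in $\Lambda^+\oplus\Lambda^-$. A point of $Y|_Z$ gives a nonzero pair $(\sigma^+,\sigma^-)$ of sections of one line bundle on $B$, up to a common scalar, where $\sigma^\pm$ is either zero or has divisor $D^\pm$. Let $\Sigma\subset Y|_Z$ be defined by
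\[
\sigma^+(x_i)=\lambda_i\,\sigma^-(x_i)\qquad(i\leq u).
\]
Each equation is a section of a line bundle numerically equivalent to $\OO_Y(1)$. Thus $\Sigma$ is cut out of $Y$ by $h+u=\dim Y$ conditions, and their intersection number is
\[
\int_X\frac{\beta}{(1-\sum\alpha_i\xi_i)(1-\sum m_j\zeta_j)},
\]
where $\beta$ is the pullback of the point class of $\Pic^0(B)$. For nonzero integers $c_i$, the map $B^h\to\Pic(B)$ sending $(y_i)$ to $\sum c_iy_i$ has degree $h!\prod c_i^2$ onto a component. So $\beta$ pairs with every monomial in the $\xi_i,\zeta_j$ in the same way as $(\sum\alpha_i^2\xi_i+\sum m_j^2\zeta_j)^h$. This gives the stated coefficient. It remains to show that $\Sigma$ is reduced and consists of the solutions in the statement.\smallskip

\noindent\textbf{Step 2: degenerate solutions.} Take a point of $\Sigma$. If $D^+=D^-$, then $[\sigma^+:\sigma^-]$ is constant and equals at most one $\lambda_i$. So $D^-$ contains at least $u-1>r$ of the points $x_1,\ldots,x_u$, which is impossible.

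Hence $D^+-D^-$ is the divisor of a nonconstant function $w$. Suppose that $e$ of its zeros and poles are unmarked and $e'$ are marked. By Riemann--Hurwitz, $w$ has at most $2h-2+e+e'$ branch points in $\CC^*$, with equality only if they are all simple. Together with the other $k-e'$ markings, such maps depend on at most $2h-2+e+k$ parameters. On our general pointed curve they therefore move in dimension at most $e+1-h$, and the bound drops if the branching is not simple.

If one of $\sigma^\pm$ is zero, then each of $x_1,\ldots,x_u$ is one of the $p_i$ or $q_j$. So $e\leq\nu+r-u=h-1$, and $w$ is rigid. This is absurd, since $w$ can be rescaled.

We may thus take $w=\sigma^+/\sigma^-$. Suppose that $\iota$ of the points $x_1,\ldots,x_u$ lie in both $D^+$ and $D^-$. Then $e\leq\nu+r-2\iota$, so $w$ moves in dimension at most $u-2\iota$. On the other hand, it takes prescribed general values at the remaining $u-\iota$ points. It follows that $\iota=0$, that $e=\nu+r$, and that the branching is simple. In particular, the $p_i$ and $q_j$ are distinct and unmarked.\smallskip

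\noindent\textbf{Step 3: transversality.} Near such a point, $Y|_Z$ represents maps $w\colon B\to\PP^1$ with $w^*0=D^+$ and $w^*\infty=D^-$. So $\Sigma$ is a general fibre of the morphism from the smooth Hurwitz stack of such pointed maps to $\Mcal_{h,k}\times(\CC^*)^u$, which has the same dimension. It is therefore finite and reduced, and it avoids the divisor where some $\lambda_i$ is a branch point.
\end{proof}

To forget the labels of $n$ zeros of the same order, we replace the sum of their variables by a single variable $\xi$, and extract the coefficient of $\xi^n$.

\subsection{Generating series} For a tail $\psi$ over $p$, put
\[
\omega(\psi)=\frac{t^{(\deg\psi)/6}\,s^{\delta(\psi)}}{|\Aut\psi|}\cdot\begin{cases}3^{m(\psi)/3}&\text{if }p=0,\\1&\text{if }p=\infty.\end{cases}
\]
Summing over all tails over $p$, define
\[
P_1=\sum m(\psi)\big(\deg\psi-m(\psi)-2\delta(\psi)\big)\,\omega(\psi),\qquad P_2=\sum m(\psi)^2\omega(\psi),\qquad P_3=\sum m(\psi)^3\omega(\psi).
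\]
The series $P_1$ accounts for a tail attached at a marking, summed over both kinds of marking with their factors $1$ and $-2$.

We label the tails at unmarked poles as $\psi_1,\ldots,\psi_r$, and divide by $r!$. Write $m_j=m(\psi_j)$, $\mu=\sum m_j\zeta_j$, $\mu'=\sum m_j^2\zeta_j$ and $\boldsymbol\zeta=\zeta_1\cdots\zeta_r$. For any power series $\Phi$ in two variables,
\begin{equation}\label{eq:taylor}
\sum_{r\geq0}\frac1{r!}\sum_{\psi_1,\ldots,\psi_r}\Big(\prod_jm_j\,\omega(\psi_j)\Big)\,[\boldsymbol\zeta]\,\Phi(\mu,\mu')=\Phi(P_2,P_3),
\end{equation}
as one checks on monomials. Below, $r'$ is the number of tails attached at markings.

\subsection{Summation: combs over $0$} These combs give the first term of Theorem~\ref{thm:A}.

\begin{prop}\label{prop:C0}
\[
C_0=2^{a+b}9^a\,[y^\delta]\,\frac{(1-y^3)^{2a-h}\,(5+13y+12y^2+13y^3+5y^4)^h}{(1-y)^{2b+h-1}\,(1+y)^{2a+1}}.
\]
\end{prop}

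\begin{proof}
Fix tails with $\sum\deg\psi=6a$ and $\sum\delta(\psi)=\delta$. The handle has $\nu=\frac13\sum m(\psi)$ zeros, all triple. By Lemma~\ref{lem:tails0}, $2a-\nu$ is the number of tails of the second kind. So $\nu$ is an integer, and $\nu\geq2a-\delta/3>h$ by \eqref{eq:ineq}. The same lemma gives $\nu=5a-(r+r')-\delta$, that is, $k-r'=\nu+r+1-h$. The $k-r'$ markings which are not poles must be incidence markings. By Lemma~\ref{lem:handles}, the number of handles is
\[
[\xi^\nu\boldsymbol\zeta]\,\frac{(9\xi+\mu')^h}{(1-3\xi)(1-\mu)}=3^\nu\,[\boldsymbol\zeta]\,\frac{(3+\mu')^h}{1-\mu},
\]
where we used $\nu\geq h$. The factor $3^\nu$ has been included in the weights $\omega(\psi)$. From \eqref{eq:taylor} we obtain
\[
C_0=[t^as^\delta]\,\frac{(1+P_1)^k(3+P_3)^h}{1-P_2}.
\]

Set $\tau=(9t)^{1/3}$ and $y=\tau s$, so that $[t^as^\delta]=9^a[\tau^{a+b}y^\delta]$. The tails of Lemma~\ref{lem:tails0} have weights $\frac12\tau y^{e-1}$ and $\frac19y^3$. Hence
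\[
P_1=-y^3-\frac{4\tau y}{(1-y)^3},\qquad P_2=y^3+\frac{2\tau(1+y)}{(1-y)^3},\qquad P_3=3y^3+\frac{4\tau(1+4y+y^2)}{(1-y)^4}.
\]
We have $1-P_2=(1-y^3)(1-\tau/\tau_0)$, where
\[
\tau_0=\frac{(1-y^3)(1-y)^3}{2(1+y)}.
\]
Modulo $y^{\delta+1}$, the numerator $(1+P_1)^k(3+P_3)^h$ is a polynomial in $\tau$ of degree at most $\delta+h$. By \eqref{eq:ineq} this is less than $3a-\delta=a+b$. So the coefficient of $\tau^{a+b}$ is obtained by evaluating the numerator at $\tau_0$ and dividing by $(1-y^3)\tau_0^{a+b}$. At $\tau=\tau_0$ we find
\[
1+P_1=\frac{(1-y^3)(1-y)}{1+y},\qquad3+P_3=\frac{5+13y+12y^2+13y^3+5y^4}{1+y}.
\]
Substituting $k=3a+b+1-h$ gives the result.
\end{proof}

\subsection{Summation: combs over $\infty$} Here the handle may have double zeros, and these may be marked.

\begin{prop}\label{prop:Cinf}
$C_\infty=[t^as^\delta]\,\mathsf F^k\mathsf E^h/\mathsf G$.
\end{prop}

\begin{proof}
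Fix tails with $\sum\deg\psi=6a$ and $\delta_0:=\delta-\sum\delta(\psi)\geq0$. The handle has $\delta_0$ double zeros and $\nu_0=\sum m(\psi)-2\delta_0$ simple zeros. Every tail has degree at least $6$, so $r+r'\leq a$. Lemma~\ref{lem:tailsinf} and \eqref{eq:ineq} give
\[
\nu_0=5a-(r+r')-\delta-\delta_0\geq4a-2\delta>h,\qquad k-r'=\nu_0+\delta_0+r+1-h.
\]
Suppose that $v_0$ of the $k-r'$ markings which are not poles are double markings. These carry the factor $(-2)^{v_0}$, and leave $\delta_0-v_0$ unmarked double zeros. Apply Lemma~\ref{lem:handles}, with variables $\xi$ and $\eta$ for the simple and the unmarked double zeros, and sum over all choices of double markings. The signed number of handles is
\begin{equation}\label{eq:signed}
[\xi^{\nu_0}\eta^{\delta_0}\boldsymbol\zeta]\,\frac{(1-2\eta)^{k-r'}(\xi+4\eta+\mu')^h}{(1-\xi-2\eta)(1-\mu)}=[\eta^{\delta_0}\boldsymbol\zeta]\,\frac{(1-2\eta)^{\delta_0+r-h}(1+2\eta+\mu')^h}{1-\mu},
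\end{equation}
where we used $\nu_0\geq h$ to extract the coefficient of $\xi^{\nu_0}$.

For any power series $\Psi(\eta,\zeta_1,\ldots,\zeta_r)$, its homogeneous part of degree $e$ agrees with that of
\[
(1-2\eta)^{e-1}\,\Psi\Big(\frac\eta{1-2\eta},\frac{\zeta_1}{1-2\eta},\ldots,\frac{\zeta_r}{1-2\eta}\Big).
\]
Indeed, each term of degree less than $e$ is sent to a polynomial of degree at most $e-1$. Take $e=\delta_0+r$ and $\Psi=(1+4\eta+\mu')^h/(1+2\eta-\mu)$. The transformed series is the one on the right of \eqref{eq:signed}. So the signed number of handles is
\[
[\eta^{\delta_0}\boldsymbol\zeta]\,\frac{(1+4\eta+\mu')^h}{1+2\eta-\mu}.
\]
Multiplying by $s^{\delta_0}$ and summing over $\delta_0$ replaces $\eta$ by $s$. Then \eqref{eq:taylor} gives
\[
C_\infty=[t^as^\delta]\,\frac{(1+P_1)^k(1+4s+P_3)^h}{1+2s-P_2}.
\]
For a tail over $\infty$, the integer $\deg\psi-m(\psi)-2\delta(\psi)$ is the number of simple poles other than the root. By Lemma~\ref{lem:tailsinf}, the three series in this formula are $\mathsf F$, $\mathsf E$ and $\mathsf G$.
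\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Corollary~\ref{cor:difference} with Propositions~\ref{prop:C0} and~\ref{prop:Cinf}.
\end{proof}

\subsection{Examples} The three series begin as follows:
\begin{align*}
\mathsf F&=1+4t+(9+8s)t^2+(28+39s+12s^2)t^3+(95+180s+102s^2+16s^3)t^4+\cdots,\\
\mathsf G&=1+2s-(8+2s^2)t-(27+32s)t^2-(98+169s+72s^2)t^3\\
&\qquad-(361+810s+578s^2+128s^3)t^4-\cdots,\\
\mathsf E&=1+4s+(32+4s^2)t+(243+256s)t^2+(1372+2197s+864s^2)t^3+\cdots.
\end{align*}
They give the values below.
\begin{center}
\begin{tabular}{cccrrr}
\toprule
$h$&$(a,b)$&$k$&$C_0$&$C_\infty$&$N_h(a,b)$\\
\midrule
$0$&$(1,2)$&$6$&$72$&$32$&$40$\\
$0$&$(2,3)$&$10$&$0$&$-3280$&$3280$\\
$0$&$(2,4)$&$11$&$5184$&$1422$&$3762$\\
$0$&$(3,4)$&$14$&$653184$&$387464$&$265720$\\
$0$&$(3,5)$&$15$&$373248$&$-158014$&$531262$\\
$0$&$(3,6)$&$16$&$373248$&$68306$&$304942$\\
$0$&$(4,5)$&$18$&$-26873856$&$-48397216$&$21523360$\\
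$0$&$(4,6)$&$19$&$80621568$&$19639092$&$60982476$\\
$0$&$(4,7)$&$20$&$53747712$&$-7809012$&$61556724$\\
$1$&$(3,3)$&$12$&$1492992$&$-632768$&$2125760$\\
\bottomrule
\end{tabular}
\end{center}
Several rows serve as checks. Those with $h=0$ and $b=a+1$ reproduce the Hurwitz numbers $(3^{4a}-1)/2$, and the third row is Vakil's number. The last entry is twice the number $2(3^{12}-1)$ of connected triple covers of an elliptic curve with twelve given simple branch points. The factor two matches the two maximal subbundles of a general rank two bundle of even degree.

\section{Hurwitz--Severi numbers in degree four}\label{sec:four}

\noindent We now take $B=\PP^1$, the pencil of lines through $o$, and set $a=\ell+2$ and $b=g+1-\ell$. Then $a<b\leq2a$, and
\[
\delta=3\ell+3-g,\qquad k=2\ell+g+8.
\]
These are the number of nodes away from $o$ and the number of tangency conditions in the definition of $\HS_{g,4,\ell}$.

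Let $H$ be the variety of maps $\varphi\colon B\to\PP^1$ which belong to $\Hcal$. It has pure dimension $k$. It is not empty: take a tail of Lemma~\ref{lem:tailsinf} with $n=b-a+1$ and $j=\delta$, write the cycle at its root as a product of $m(\psi)-1$ transpositions, and apply the Riemann existence theorem. As in Proposition~\ref{prop:j}, each $\varphi\in H$ determines forms $(I,J)$ and a triple cover $\pi\colon T\to B$. The curve $T$ has genus $a+b-2=g+1$.

\subsection{Models: invariants} Let $S\to B$ be a $\PP^1$-bundle with fibre class $\mathsf f$, and let $C\subset S$ be a curve in the class $-2K_{S/B}+a'\mathsf f$. Its equation is a family of binary quartics. For a quartic $q_0X^4+q_1X^3+q_2X^2+\cdots$ with roots $X_1,\ldots,X_4$, put
\[
z_1=3q_0(X_1X_2+X_3X_4)-q_2,
\]
and define $z_2$ and $z_3$ in the same way from the pairings $13|24$ and $14|23$. Then $\prod(z-z_i)=z^3-3I_Cz+J_C$, where $I_C$ and $J_C$ are the classical invariants of the quartic. They are forms on $B$ of degrees $2a'$ and $3a'$. The discriminant is a nonzero multiple of $4I_C^3-J_C^2$, and both invariants vanish only where the quartic has a triple root or is zero. We also have
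\begin{equation}\label{eq:cross}
\frac{(X_1-X_2)(X_3-X_4)}{(X_1-X_3)(X_2-X_4)}=\frac{z_2-z_3}{z_1-z_3}.
\end{equation}

\begin{definition}
A \textbf{model} of $\varphi\in H$ is a pair $(S,C)$ as above, such that $C$ meets every fibre in three or four distinct points and $4I_C^3/(4I_C^3-J_C^2)=\varphi$. Models are taken up to isomorphism over $B$. A model is \textbf{odd} if $S$ is a Hirzebruch surface $\FF_n$ with $n$ odd.
\end{definition}

The invariants of a model have no common zero. So $a'=a$, and the equation of $C$ can be scaled in exactly one way to make $(I_C,J_C)=(I,J)$. The curve $C$ is smooth and simply branched over the simple poles of $\varphi$. Over each double pole it has a node with unramified branches. Its normalisation is thus a simply branched quadruple cover of $B$. The \textbf{resolvent} of this cover, meaning the triple cover formed by the pairings of its sheets, is $T$.

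\subsection{Models: enumeration} The monodromy group of a quadruple cover with resolvent $T$ surjects onto $S_3$. It is therefore $S_4$, or else the cover is $T\sqcup B$. In both cases the cover has no nontrivial automorphism. By the trigonal construction \cite{Re}, \cite[\S2]{Do}, the connected simply branched quadruple covers with resolvent $T$ are in bijection with the connected \'etale double covers of $T$. There are $4^{g+1}-1$ of them, and they have genus $g$.

\begin{lemma}\label{lem:models}
Every simply branched quadruple cover $\widetilde C\to B$ with resolvent $T$ is the normalisation of exactly $2^\delta$ models of $\varphi$. If $\delta>0$, then exactly half of them are odd.
\end{lemma}

\begin{proof}
The identification of the resolvent with $T$ is unique, since $T$ has no nontrivial automorphism over $B$. Over an algebraic closure of $\CC(B)$, a numbering of the sheets of $\widetilde C$ therefore numbers the roots $z_i$ of \eqref{eq:spectral}. Place the sheets at four points $X_i\in\PP^1$ with cross-ratio \eqref{eq:cross}. This is compatible with renumbering, and a four-pointed line has no nontrivial automorphism. So the configuration descends uniquely to a genus zero curve over $\CC(B)$ containing the generic fibre of $\widetilde C$. By Tsen's theorem this curve is a projective line. It must be the generic fibre of any model with normalisation $\widetilde C$.

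Let $x\in B$ have local parameter $\varpi$. Extending the generic fibre to a $\PP^1$-bundle over $x$ amounts to choosing a coordinate $X$ over $\CC((\varpi))$, up to $\operatorname{PGL}_2(\CC[[\varpi]])$. We need the $X_i$ to have at least three distinct reductions. There are three cases.
\begin{enumerate}
\item \emph{$x$ is not a pole of $\varphi$.} The $X_i$ are defined over $\CC((\varpi))$, and \eqref{eq:cross} does not reduce to $0$, $1$ or $\infty$. So all four reductions must be distinct. There is exactly one choice, obtained by sending three of the points to $0,1,\infty$.
\item \emph{$x$ is a simple pole.} We may assume that the local monodromy exchanges $X_1$ and $X_2$. These then have the same reduction in every coordinate, so we must be able to normalise $X_3=0$ and $X_4=\infty$. The cross-ratio \eqref{eq:cross} becomes $1-X_2/X_1$, and it has positive valuation because $z_2$ and $z_3$ are conjugate. Hence $X_1+X_2\in\CC((\varpi))$ has the same valuation as $X_1$. There is exactly one choice, obtained by rescaling so that $X_1$ is a unit.
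\item \emph{$x$ is a double pole.} The $X_i$ are defined over $\CC((\varpi))$, and we may number them so that \eqref{eq:cross} has valuation one. The pair with a common reduction is either $X_1,X_2$ or $X_3,X_4$, and each possibility arises from exactly one choice. The first is given by $(X_1,X_3,X_4)=(1,0,\infty)$. The second is then given by the coordinate $(X-1)/\varpi$. The two differ by an elementary transformation.
\end{enumerate}
Any $\PP^1$-bundle with the given generic fibre has the required property at all but finitely many points, and it can be modified at those points independently. So there are $2^\delta$ models. An elementary transformation changes the parity of a Hirzebruch surface, which proves the last claim.
\end{proof}

\subsection{Models: parity} When $\delta=0$ no elementary transformation is available, and the parity is governed by theta characteristics.

\begin{lemma}\label{lem:theta}
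Suppose $\delta=0$. Then the models of $\varphi$ are in bijection with the theta characteristics $\theta$ on $T$, in such a way that $S\cong\FF_n$ with $n=h^0(T,\theta)$. Exactly one model is reducible, and it has $n=a$.
\end{lemma}

\begin{proof}
We use the isomorphism $\operatorname{O}_3\cong\operatorname{PGL}_2\times\{\pm1\}$. A $\PP^1$-bundle $S$ over $B=\PP^1$ is the bundle of isotropic lines in an orthogonal bundle $W$ of rank three, and isomorphisms of $\PP^1$-bundles lift to isometries, uniquely up to sign. If $S\cong\FF_n$, then $W\cong\OO(n)\oplus\OO\oplus\OO(-n)$.

Sections of $-2K_{S/B}+a\mathsf f$ are quadratic forms on $W$ with values in $\OO(a)$, modulo multiples of the given form. Equivalently, they are traceless self-adjoint maps $\Theta\colon W\to W(a)$. The coefficients of the characteristic polynomial of $\Theta$ are invariants of the quartic of degrees two and three, hence constant multiples of $I_C$ and $J_C$. Two conics meet transversely exactly when their pencil has three distinct singular members. So $\Theta$ has a repeated eigenvalue exactly when the quartic has a repeated root. After rescaling the identification by a universal constant, the characteristic polynomial is therefore $z^3-3I_Cz+J_C$.

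Since $4I^3-J^2$ has simple zeros, every quartic with invariants $(I,J)$ has at least three distinct roots on each fibre. Thus models correspond to orthogonal bundles $W$ with a self-adjoint map $\Theta$ of characteristic polynomial \eqref{eq:spectral}.

The spectral curve \eqref{eq:spectral} is smooth and equal to $T$. By \cite[Proposition~3.6]{BNR}, pushforward is an equivalence from line bundles $M$ on $T$ to pairs $(W,\Theta)$ with this characteristic polynomial. A nondegenerate pairing for which $\Theta$ is self-adjoint is an isomorphism of $\pi_*\OO_T$-modules
\[
\pi_*M\to(\pi_*M)^\vee=\pi_*(M^{-1}\otimes\omega_{T/B}),
\]
that is, an isomorphism $M^2\cong\omega_{T/B}$. Such a pairing is automatically symmetric, and it is unique up to an automorphism of $M$. Finally $\theta=M\otimes\pi^*\OO(-1)$ is a theta characteristic, and $h^0(T,\theta)=h^0(B,W(-1))=n$.

By Lemma~\ref{lem:models} there is one reducible model, with normalisation $T\sqcup B$. It is the union of the spectral curve and the section at infinity in $\PP(\OO\oplus\OO(a))=\FF_a$.
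\end{proof}

\begin{cor}\label{cor:odd}
Every $\varphi\in H$ has exactly $\varepsilon_{g,\ell}$ irreducible odd models.
\end{cor}

\begin{proof}
For $\delta>0$, Lemma~\ref{lem:models} gives $2^{\delta-1}(4^{g+1}-1)$. For $\delta=0$, a curve of genus $g+1$ has $2^g(2^{g+1}-1)$ odd theta characteristics \cite{Mu}. By Lemma~\ref{lem:theta}, we must discard one of them exactly when $a=\ell+2$ is odd.
\end{proof}

\subsection{Plane curves} It remains to identify the irreducible odd models of a general $\varphi$ with plane curves. Let $\Vcal_n$ be the Severi variety of irreducible nodal curves of genus $g$ in the class $-2K_{\FF_n/B}+a\mathsf f$ on $\FF_n$. If it is not empty, it is irreducible of dimension
\[
-K_{\FF_n}\cdot C+g-1=2a+7+g=k+3,
\]
see \cite{Ty}. Blowing up $o$ identifies $\Gamma$ with $\Aut(\FF_1/B)$, and $\Wcal_{g,4,\ell}$ with the open subset of $\Vcal_1$ consisting of curves transverse to the exceptional divisor. This subset is not empty \cite[\S1]{BS}.

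\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Vcal_n^\circ\subset\Vcal_n$ be the constructible set of curves which are models of some $\varphi\in H$. The group $\Aut(\FF_n/B)$ has dimension $\max(3,n+2)$. It acts on $\Vcal_n$ with finite stabilisers, and the map $\Vcal_n^\circ\to H$ is invariant. For $n\geq2$ the image therefore has dimension at most $k+1-n<k$. Only finitely many $n$ occur, since an irreducible $C$ meets the negative section non-negatively. So outside a subset of $H$ of dimension less than $k$, all the irreducible odd models lie on $\FF_1$. By Corollary~\ref{cor:odd}, the fibre of $\Vcal_1^\circ\to H$ over such a point consists of exactly $\varepsilon_{g,\ell}$ orbits of $\Gamma$.

Since $H\neq\emptyset$ and $\varepsilon_{g,\ell}>0$, the set $\Vcal_1^\circ$ has dimension $k+3$, and so it is dense in $\Vcal_1$. The complement of $\Vcal_1^\circ\cap\Wcal_{g,4,\ell}$ in $\Vcal_1$ is thus a $\Gamma$-invariant set of dimension less than $k+3$. The branch divisors of its members move in dimension less than $k$, so none of them contains $k$ general points. The same holds for the simple poles of the maps in the subset of $H$ discarded above.

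Consequently $\HS_{g,4,\ell}$ is $\varepsilon_{g,\ell}$ times the number of $\varphi\in H$ with simple poles at $x_1,\ldots,x_k$. By Proposition~\ref{prop:j}, that number is $N_0(a,b)$.
\end{proof}

\begin{remark}
The proof also applies on the boundary $g=2\ell+2$ of the unbendable range, where all branch points are prescribed. It shows that a general quadruple cover of genus $2\ell+2$ comes from $2^\ell$ orbits of plane curves. For $\ell=1$ this agrees with the factor $\binom{2g-5-\ell}{g-3}$ in the arXiv version of \cite[Theorem~2]{BS}. For $\ell=2$ that factor is $10$, whereas we obtain $4$. The value $4$ can be confirmed directly. If $A$ is a pencil of degree four on a general curve of genus six, the orbits correspond to effective divisors $D$ of degree two with $h^0(A+D)=3$. By Riemann--Roch, these are the preimages of the four nodes of the plane sextic given by $K-A$.
\end{remark}

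\end{document}
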